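\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Maxwellian weighted bounds without moment estimates]
{Propagation of Maxwellian weighted bounds for derivatives of solutions
to the homogeneous Boltzmann equation without moment estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the space homogeneous Boltzmann equation in $\R^n$ with hard
potentials and angular cutoff, Alonso and Gamba proved that pointwise
Maxwellian bounds on the initial datum and its derivatives propagate
uniformly in time. We give a short proof of their theorem for any
integrable angular kernel. It includes the case of order zero, due to
Gamba, Panferov and Villani. The only properties of the solution taken
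from the literature are the conservation of mass and energy and the
entropy inequality. Povzner inequalities, higher moments, the Carleman
representation and the $L^p$ and Sobolev propagation theories are replaced
by two elementary inequalities for the gain operator.
\end{abstract}
\maketitle

\section{Introduction}

The propagation of Maxwellian tails by the space homogeneous Boltzmann
equation with hard potentials has traditionally been studied by summing
the moments of the solution. Bobylev \cite{Bob} introduced this method and
obtained $L^1$-Maxwellian bounds for hard spheres. The Povzner inequalities
behind it were sharpened by Bobylev, Gamba and Panferov \cite{BGP}. Gamba,
Panferov and Villani \cite{GPV} then treated variable hard potentials and
reached a pointwise Maxwellian bound. They combined the $L^1$-Maxwellian
bound with the $L^\infty$ theory of Carleman and Arkeryd \cite{Car,Ark83},
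the Carleman representation and a comparison principle.

Alonso and Gamba \cite{AG} extended the pointwise bound to derivatives of
any order. Their proof builds and sums a system of moment inequalities for
each derivative. It also relies on the results of \cite{GPV}, on the uniform
Sobolev bounds of Mouhot and Villani \cite{MV}, and on the Maxwellian lower
bound of Pulvirenti and Wennberg \cite{PW}.

Later, Alonso, Ca\~nizo, Gamba and Mouhot \cite{ACGM} shortened the
summation of moments. The simplest route to pointwise bounds on derivatives
known to us is that of Alonso, Gamba and Taskovi\'c \cite{AGT}, which
already allows any integrable angular kernel; see also \cite{AG22}. It
starts from the exponential moments of \cite{ACGM}, passes to weighted
$L^2$ bounds by the gain of integrability of the collision operator, then to
weighted Sobolev bounds, and finally to weighted $L^\infty$ bounds.

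The proof given here uses none of these propagation results. The solution
$f$ is compared directly with the barrier
\[
\Psi(\xi)=A(1+|\xi|^2)^{-k/2}e^{-r|\xi|^2},\qquad r=A^{-2}\log 2 .
\]
For $|\xi|\le A$ the weight $e^{r|\xi|^2}$ is at most $2$, and for
$|\xi|>A$ the polynomial factor absorbs the constant $A$. Hence the
truncation $\min\{f,\Psi\}$ has an $L^1$-Maxwellian bound independent of
$A$, by conservation of mass and energy alone. This observation replaces
the whole theory of moments, and we have not found it in the literature.
One polynomially weighted inequality for the gain operator then shows that
the truncation is never active. The same inequality, together with
Plancherel's theorem, controls the derivatives.

Several ingredients come from earlier work. The smallness of the gain
operator at large velocities under a high polynomial weight goes back to
\cite{Car,Ark83,AEP}. Polynomial barriers, with collisions sorted by the
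size of the velocities, are used in \cite{IMS,GHS}. The treatment of
bounded velocities in Lemma~\ref{Lsup} and the use of \eqref{weight} follow
\cite{AGT}, where entropy also serves to control the gain operator for
Maxwell molecules. Comparison with a Maxwellian barrier is the idea of
\cite{GPV}. The way it is closed here, by conservation of energy, is
modeled on uniqueness proofs \cite{MW,LM}. Lemma~\ref{Lfreq} is a weak form
of Lions' smoothing theorem \cite{Lio}, with a Fourier proof in the spirit
of \cite{BD,Lu}. The use of such smoothing to bound derivatives uniformly
in time comes from \cite{MV}.

Section 2 fixes the notation and states Theorem~\ref{Tmain}. Section 3
proves the two inequalities for the gain operator. The solution itself is
bounded in Section 4 and its derivatives in Section 5. Appendix A records
the classical facts that are used.

\section{Preliminaries and Main Result}

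Let $n\ge2$ and $\alpha\in(0,1]$. The problem under study is
\begin{equation}\label{BE}
\partial_tf=Q(f,f)=Q^+(f,f)-fL(f),\qquad f(\xi,0)=f_0(\xi),
\end{equation}
for $\xi\in\R^n$ and $t\ge0$. With $u=\xi-\xi_*$ and $\hat u=u/|u|$,
\[
Q^+(f,g)=\int_{\R^n}\int_{S^{n-1}}f'g'_*\,|u|^\alpha
h(\hat u\cdot\sigma)\,d\sigma d\xi_*,\qquad
L(g)=\int_{\R^n}g(\xi_*)|u|^\alpha d\xi_* .
\]
Here $f'=f(\xi')$, $g'_*=g(\xi'_*)$ and
\[
\xi'=\xi+\tfrac12(|u|\sigma-u),\qquad
\xi'_*=\xi-\tfrac12(|u|\sigma+u).
\]
The angular kernel is only required to satisfy
\[
h\ge0,\qquad \int_{S^{n-1}}h(\hat u\cdot\sigma)\,d\sigma=1 .
\]
The map $\sigma\mapsto-\sigma$ exchanges $\xi'$ and $\xi'_*$. Therefore
$h(z)$ can be replaced by $(h(z)+h(-z))\mathbf 1_{z>0}$ without changing
\eqref{BE}, and we do so throughout. Thus $\hat u\cdot\sigma=\cos\theta$
with $0\le\theta\le\pi/2$. Writing $s=\sin(\theta/2)$ and
$c=\cos(\theta/2)$, we have $s\le2^{-1/2}\le c$ and
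\begin{equation}\label{geom}
|\xi'-\xi|=s|u|,\qquad |\xi'_*-\xi|=c|u|,\qquad |\xi'-\xi'_*|=|u| .
\end{equation}

Set $\br\xi=(1+|\xi|^2)^{1/2}$, $\|F\|_{L^p_k}=\|\br\cdot^kF\|_{L^p}$ and
$M_r(\xi)=e^{-r|\xi|^2}$. Note that $|u|^\alpha\le\br\xi\br{\xi_*}$.
Since $|\xi'|^2+|\xi'_*|^2=|\xi|^2+|\xi_*|^2\ge|\xi|^2$, for every $r>0$
\begin{equation}\label{weight}
|Q^+(f,g)|\le M_r\,Q^+\big(|f|/M_r,\,|g|/M_r\big).
\end{equation}
Derivatives in $\xi$ are weak derivatives, and pointwise inequalities hold
for almost every $\xi$. For multi-indices, $\nu\le\eta$ is meant
componentwise, and $\nu<\eta$ means that in addition $\nu\ne\eta$.

\begin{Definition}\label{Dsol}
Let $0\le f_0\in L^1_2$ have unit mass. A solution of \eqref{BE} is a
function $0\le f\in C([0,\infty);L^1)$ that conserves mass and energy and,
for almost every $\xi$, satisfies
$f(\xi,t)=f_0(\xi)+\int_0^tQ(f,f)(\xi,t')\,dt'$ for all $t\ge0$.
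\end{Definition}

There is exactly one solution; see Appendix A. The main result is the
following.

\begin{Theorem}\label{Tmain}
Let $\eta$ be a multi-index and $r_0>0$. Let $f_0\ge0$ have unit mass and
satisfy
\[
|\partial^\nu f_0|\le C_\nu\br\xi^{|\nu|}M_{r_0}
\qquad\text{for all }\nu\le\eta .
\]
Then there are $r\in(0,r_0)$ and $K>0$ such that the solution of \eqref{BE}
satisfies
\[
|\partial^\nu f(\xi,t)|\le K M_r(\xi)
\qquad\text{for all }t\ge0\text{ and }\nu\le\eta .
\]
The rate $r$ depends only on $n,\alpha,h,r_0$ and $C_0$. The constant $K$
depends also on $\eta$ and the $C_\nu$.
\end{Theorem}

\noindent\textit{Remarks:}
\begin{itemize}
\item Since $\br\xi^{|\nu|}\ge1$, this contains \cite[Theorem 1]{AG},
including its assertion on the limit $|\xi|\to\infty$. Integration gives
uniform $L^1$-Maxwellian bounds on $\partial^\nu f$ at every rate below $r$.
\item Several hypotheses of \cite{AG} are not needed. These are the
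assumption $f_0\in H^{|\eta|}_{(|\eta|-1)(1+\alpha/2)}$, the weighted $L^1$
assumption, the monotonicity of $h(z)+h(-z)$ and the pointwise bound on $h$.
Moreover, one rate $r$ serves for derivatives of all orders.
\item The paper \cite{AG} also has intermediate results on moments of
derivatives for data without pointwise bounds. They are neither used nor
reproved here.
\end{itemize}

\section{Weighted inequalities for the gain operator}

The results of this section do not involve the evolution. We begin with a
standard change of variables, a form of the one in \cite{ADVW}.

\begin{Lemma}\label{Lcv}
Let $\xi\in\R^n$, and let $\phi$ and $\beta$ be nonnegative and measurable.
Then
\[
\int_{\R^n}\int_{S^{n-1}}\phi(\xi'_*)\beta(\theta)\,d\sigma d\xi_*
=\|\phi\|_{L^1}\int_{S^{n-1}}c^{-n}\beta(\theta)\,d\sigma .
\]
The same identity holds with $\xi'$ and $s$ in place of $\xi'_*$ and $c$.
\end{Lemma}

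\begin{proof}
A simultaneous rotation of $u$ and $\sigma$ preserves
$\beta(\theta)\,d\sigma du$ and rotates $\xi'_*$ about $\xi$. Averaging over
rotations, we may assume that $\phi=\phi_0(|\cdot-\xi|)$. Then
$\phi(\xi'_*)=\phi_0(c|u|)$ by \eqref{geom}, and its integral in $u$ is
$c^{-n}\|\phi\|_{L^1}$. The proof for $\xi'$ is identical.
\end{proof}

The next inequality is applied both to the solution and to its derivatives.

\begin{Lemma}\label{Lsup}
For every $\ve>0$ there are $k\ge n+4$ and $C_*>0$, depending only on
$\ve,n,\alpha,h$, such that for all nonnegative $F,G\in L^\infty_k$
\[
\|Q^+(F,G)\|_{L^\infty_{k-\alpha}}\le
\ve\big(\|F\|_{L^\infty_k}\|G\|_{L^1_2}+\|G\|_{L^\infty_k}\|F\|_{L^1_2}\big)
+C_*\|F\|_{L^2_1}\|G\|_{L^2_1}.
\]
\end{Lemma}

\begin{proof}
Denote by $N$ the expression that multiplies $\ve$.

\smallskip\noindent\textit{Large velocities.}
Let $k\ge n+4$, $\delta=1/(4k)$ and $|\xi|\ge1$. Then
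$(1-2\delta)^k\ge1/2$. By dominated convergence,
\[
\gamma_k:=\int_{S^{n-1}}c^{\,k-n-\alpha}h\,d\sigma\longrightarrow0
\qquad\text{as }k\to\infty .
\]
Cover the domain of integration of $Q^+(F,G)(\xi)$ by three regions.

(a) Where $|\xi'_*|\le\delta|\xi|$, formula \eqref{geom} gives
\[
(1-\delta)|\xi|\le c|u|\le2|\xi|,\qquad
|\xi'|\ge|u|-\delta|\xi|\ge(1-2\delta)|\xi|/c .
\]
Hence $F'|u|^\alpha\le4\|F\|_{L^\infty_k}c^{\,k-\alpha}|\xi|^{\alpha-k}$.
By Lemma~\ref{Lcv} with $\phi=G$, this region contributes at most
$4\gamma_k\|F\|_{L^\infty_k}\|G\|_{L^1}|\xi|^{\alpha-k}$.

(b) Where $|\xi'|\le\delta|\xi|$, exchange $F$ with $G$, $\xi'$ with
$\xi'_*$, and $c$ with $s$ in (a). Since $s\le c$, the contribution is at
most $4\gamma_k\|G\|_{L^\infty_k}\|F\|_{L^1}|\xi|^{\alpha-k}$.

(c) Where both $|\xi'|$ and $|\xi'_*|$ exceed $\delta|\xi|$,
\[
F'\le\|F\|_{L^\infty_k}(\delta|\xi|)^{-k},\qquad
|u|\le\sqrt2\,|\xi-\xi'_*|\le\sqrt2\,(1+\delta^{-1})|\xi'_*| .
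\]
By Lemma~\ref{Lcv} with $\phi=|\cdot|^\alpha G$, the contribution is at most
$C(k)N|\xi|^{-k}$.

Altogether,
$Q^+(F,G)\le(4\gamma_k+C(k)|\xi|^{-\alpha})N|\xi|^{\alpha-k}$. Fix $k$ with
$4\gamma_k<\ve$. Then there is $R\ge1$, independent of $F$ and $G$, such
that $\br\xi^{k-\alpha}Q^+(F,G)\le\ve N$ for $|\xi|\ge R$.

\smallskip\noindent\textit{Bounded velocities.}
For $|\xi|\le R$, the inequality $|u|\le\sqrt2\,|\xi-\xi'_*|$ gives
$\br\xi^{k-\alpha}|u|^\alpha\le C(k,R)\br{\xi'_*}$. By Lemma~\ref{Lcv}, the
angles $\theta<\theta_0$ contribute to $\br\xi^{k-\alpha}Q^+(F,G)$ at most
\[
2^{n/2}C(k,R)\,\|F\|_{L^\infty}\|G\|_{L^1_1}\int_{\theta<\theta_0}h\,d\sigma .
\]
Fix $\theta_0>0$, independent of $F$ and $G$, so that this is at most
$\ve N$. For $\theta\ge\theta_0$ we have $c\ge s\ge\sin(\theta_0/2)$. By the
Cauchy--Schwarz inequality for the measure $h\,d\sigma d\xi_*$ and both
identities of Lemma~\ref{Lcv}, these angles contribute at most
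\[
C(k,R)\sin^{-n}(\theta_0/2)\,\|F\|_{L^2}\|G\|_{L^2_1}. \qedhere
\]
\end{proof}

The second inequality says that the gain operator has uniformly small high
frequencies. It is needed only after the pointwise Maxwellian bound is
known, which is why such a weak statement suffices. We write
$\widehat F(\zeta)=\int e^{-i\zeta\cdot\xi}F(\xi)\,d\xi$.

\begin{Lemma}\label{Lfreq}
For every $r>0$ there is a function $\omega_r$, with $\omega_r(R)\to0$ as
$R\to\infty$, such that
\[
\big\|\widehat{Q^+(f,g)}\big\|_{L^2(|\zeta|>R)}\le\omega_r(R)
\qquad\text{whenever }|f|,|g|\le M_r .
\]
\end{Lemma}

\begin{proof}
The usual exchange of pre- and post-collisional variables gives
\[
\widehat{Q^+(f,g)}(\zeta)=\iiint f(\xi)g(\xi_*)e^{-i\zeta\cdot\xi'}
|u|^\alpha h\,d\sigma d\xi_*d\xi .
\]
Put $x=(\xi+\xi_*)/2$, so that $\xi'=x+|u|\sigma/2$, and let
$P_u(x)=f(x+u/2)g(x-u/2)$. Then $|P_u(x)|\le M_{2r}(x)M_{r/2}(u)$ and
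\[
\widehat{Q^+(f,g)}(\zeta)=\int_{\R^n}|u|^\alpha\widehat{P_u}(\zeta)
\Big(\int_{S^{n-1}}e^{-i|u|\zeta\cdot\sigma/2}h(\hat u\cdot\sigma)\,d\sigma
\Big)du .
\]
After a rotation, the inner integral is bounded in modulus by
$m(|u||\zeta|/2)$, where
\[
m(a)=\sup_{|y|\ge a}\Big|\int_{S^{n-1}}e^{-iy\cdot\sigma}
h(e_1\cdot\sigma)\,d\sigma\Big|\le1 .
\]
The Fourier transform of a smooth density on $S^{n-1}$ is
$O(|y|^{-(n-1)/2})$ \cite[Chapter VIII]{St}. Approximating
$h(e_1\cdot\sigma)$ in $L^1(S^{n-1})$, we get $m(a)\to0$ as $a\to\infty$.
By Minkowski's inequality and Plancherel's theorem, the claim holds with
\[
\omega_r(R)=(2\pi)^{n/2}\|M_{2r}\|_{L^2}
\int_{\R^n}|u|^\alpha M_{r/2}(u)\,m(R|u|/2)\,du ,
\]
which tends to zero by dominated convergence.
\end{proof}

\section{Maxwellian bound for the solution}

Assume from now on that $f_0\ge0$ has unit mass and $f_0\le C_0M_{r_0}$.
By Lemma~\ref{Lent} in Appendix A, there are $\kappa,H>0$ such that for all
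$t\ge0$
\begin{equation}\label{ent}
L(f)\ge\kappa\br\xi^\alpha,\qquad
\int_{\{f>a\}}f\,d\xi\le\frac H{\log a}\quad(a>1).
\end{equation}
For the rest of the paper set
\begin{equation}\label{const}
E=2C_0\|M_{r_0}\|_{L^1_2}+\int_{\R^n}\br\xi^{-n-1}d\xi,\qquad
\ve=\frac\kappa{4E},
\end{equation}
and let $k$ and $C_*$ be given by Lemma~\ref{Lsup} for this $\ve$.

\begin{Theorem}\label{Tzero}
There are $A>1$ and $r_1\in(0,r_0)$, depending only on
$n,\alpha,h,r_0,C_0$, such that for all $t\ge0$
\[
f\le A\br\xi^{-k}M_{r_1}\qquad\text{and}\qquad
\|f/M_{r_1}\|_{L^1_2}\le E .
\]
\end{Theorem}

\begin{proof}
For $A>1$ define
\[
r_1=A^{-2}\log2,\quad \Psi=A\br\xi^{-k}M_{r_1},\quad
\bar f=\min\{f,\Psi\},\quad F=\bar f/M_{r_1}.
\]
For all large $A$ we have $r_1\le r_0/2$ and $f_0\le\Psi$.

\smallskip\noindent\textit{Step 1. The gain of the truncation.}
By construction $\|F\|_{L^\infty_k}\le A$. Since $k\ge n+4$,
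\[
F\le2f\quad\text{for }|\xi|\le A,\qquad
F\le\br\xi^{-n-3}\quad\text{for }|\xi|>A .
\]
Conservation of mass and energy now gives $\|F\|_{L^1_2}\le E$. On the set
where $F>2\sqrt A$ we must have $|\xi|\le A$, hence $F\le2f$ and
$f>\sqrt A$. Using $\br\xi^2F\le A$ on that set, and then \eqref{ent},
\[
\|F\|_{L^2_1}^2\le2\sqrt A\,E+2A\int_{\{f>\sqrt A\}}f\,d\xi
\le A\Big(\frac{2E}{\sqrt A}+\frac{4H}{\log A}\Big).
\]
Fix $A$ so large that the last parenthesis is at most $\kappa/(2C_*)$.
Lemma~\ref{Lsup} yields
$\|Q^+(F,F)\|_{L^\infty_{k-\alpha}}\le2\ve AE+\kappa A/2=\kappa A$.
Therefore, by \eqref{weight} and \eqref{ent},
\begin{equation}\label{barrier}
Q^+(\bar f,\bar f)\le\kappa\br\xi^\alpha\Psi\le\Psi L(f)
\qquad\text{for all }t\ge0 .
\end{equation}

\smallskip\noindent\textit{Step 2. The truncation is never active.}
Let $w=f-\bar f\ge0$. For almost every $\xi$, the function $\bar f$ is
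locally absolutely continuous in $t$, and for almost every $t$
\begin{equation}\label{super}
\partial_t\bar f\ge Q^+(\bar f,\bar f)-\bar fL(f)
=Q(\bar f,\bar f)-\bar fL(w).
\end{equation}
Indeed, where $f<\Psi$ this follows from \eqref{BE} and
$Q^+(f,f)\ge Q^+(\bar f,\bar f)$. Where $f\ge\Psi$ the left side vanishes
almost everywhere, and the right side is nonpositive by \eqref{barrier}.

Multiply \eqref{super} by $\br\xi^2$ and integrate in $\xi$ and $t$. All the
integrals converge absolutely because $\bar f\le\Psi$. Since $\br\xi^2$ is a
collision invariant, $\int Q(\bar f,\bar f)\br\xi^2d\xi=0$. Using
$\bar f(0)=f_0$ and $\|f(t)\|_{L^1_2}=\|f_0\|_{L^1_2}$, we obtain
\begin{align*}
\|w(t)\|_{L^1_2}=\|f_0\|_{L^1_2}-\|\bar f(t)\|_{L^1_2}
&\le\int_0^t\int_{\R^n}\br\xi^2\bar fL(w)\,d\xi dt'\\
&\le\|\Psi\|_{L^1_3}\int_0^t\|w(t')\|_{L^1_2}\,dt' .
\end{align*}
The function $\|w(t)\|_{L^1_2}$ is bounded, so Gronwall's lemma gives $w=0$.
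Thus $f=\bar f$, and both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}

We estimate difference quotients. Their weighted norms are finite from the
outset, so no prior regularity theory for $f$ is required.

\begin{proof}
We prove by induction on $|\nu|$ that, for $\nu\le\eta$,
\begin{equation}\label{IH}
\sup_{t\ge0}\|\partial^\nu f(t)/M_r\|_{L^\infty}\le K(\nu,r)
\qquad\text{for every }r\in(0,r_1).
\end{equation}
The theorem follows with $r=r_1/2$. The case $\nu=0$ is
Theorem~\ref{Tzero}. Let $\nu=\mu+e_j\le\eta$, and assume \eqref{IH} for all
multi-indices $\lambda<\nu$. Fix $r\in(0,r_1)$. For $0<\tau\le1$ set
\[
r'=\frac{r+r_1}2,\quad \Phi=\br\xi^{-k}M_r,\quad
p_\tau=p(\cdot+\tau e_j),\quad Dp=\frac{p_\tau-p}\tau,\quad
g=D\partial^\mu f .
\]
Below, $C$ and the constants in $O(\cdot)$ depend only on $r$ and the
quantities listed in Theorem~\ref{Tmain}, never on $t$ or $\tau$.

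Completing the square shows that
\begin{equation}\label{shift}
M_b(\xi+y)\le e^{ab|y|^2/(b-a)}M_a(\xi)\qquad(0<a<b).
\end{equation}
Also, $Dp$ is an average of translates of $\partial_jp$ whenever this
derivative exists. Hence the induction hypothesis at a rate between $r'$
and $r_1$, and the assumption on $\partial^\nu f_0$, give
\begin{equation}\label{lower}
\begin{gathered}
|\partial^\lambda f|+|\partial^\lambda f_\tau|\le CM_{r'}
\quad(\lambda\le\mu),\\
|D\partial^\lambda f|\le CM_{r'}\quad(\lambda<\mu),\qquad
|g(0)|\le CM_{r'} .
\end{gathered}
\end{equation}
In particular $|g|\le CM_{r'}/\tau$, so the numbers
\[
X=\sup_{t\ge0}\|g(t)/\Phi\|_{L^\infty},\qquad
Y=\sup_{t\ge0}\|g(t)\|_{L^2}
\]
are finite. It suffices to prove $X\le C$ for all small $\tau$. Indeed,
$g(t)\to\partial^\nu f(t)$ in distributions as $\tau\to0$, and so
$\partial^\nu f(t)$ is then a function bounded by $C\Phi$.

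By Theorem~\ref{Tzero}, \eqref{shift} and
$\br\xi\le(1+\tau)\br{\xi+\tau e_j}$, for small $\tau$ and all $t\ge0$
\begin{equation}\label{EE}
\|f/M_r\|_{L^1_2}\le E,\qquad
\|f_\tau/M_r\|_{L^1_2}\le(1+\tau)^2e^{C\tau^2}E\le2E .
\end{equation}

\smallskip\noindent\textit{Step 1. The equation for $g$.}
Write $Q^-(p,q)=pL(q)$. In the variables $(u,\sigma)$, each of $Q^\pm(p,q)$
is an integral of products of a translate of $p$ and a translate of $q$.
The product rule and Fubini's theorem, justified by \eqref{lower}, give
\[
\partial^\mu Q^\pm(f,f)=\sum_{\lambda\le\mu}\binom\mu\lambda
Q^\pm(\partial^\lambda f,\partial^{\mu-\lambda}f).
\]
Moreover, $DQ^\pm(p,q)=Q^\pm(Dp,q)+Q^\pm(p_\tau,Dq)$. If
$|p|,|q|\le CM_{r'}$, then
\[
|Q^\pm(p,q)|\le CQ^\pm(M_{r'},M_{r'})=CM_{r'}L(M_{r'})\le C\Phi .
\]
By \eqref{lower}, this bound applies to each term of
$W:=\partial^\mu Q^+(f,f)$. It also applies to each term of
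$D\partial^\mu Q^\pm(f,f)$ other than $Q^\pm(g,f)$ and $Q^\pm(f_\tau,g)$.
The term $Q^-(f_\tau,g)$ is $O(\Phi)$ as well, because
\[
|L(g)|=|DL(\partial^\mu f)|
\le\alpha\big\||\cdot|^{\alpha-1}*|\partial^\mu f|\big\|_{L^\infty}\le C .
\]
Thus, with $T=Q^+(g,f)+Q^+(f_\tau,g)$,
\begin{equation}\label{TW}
T=DW+O(\Phi),\qquad W=O(\Phi),
\end{equation}
and applying $D\partial^\mu$ to the time-integrated form of \eqref{BE} gives
\[
\partial_tg+L(f)g=T+O(\Phi).
\]
Solve this linear equation for almost every $\xi$. By \eqref{ent} and
\eqref{lower},
\begin{equation}\label{Duh}
|g(\xi,t)|\le C\Phi(\xi)
+\int_0^te^{-\kappa\br\xi^\alpha(t-t')}|T(\xi,t')|\,dt' .
\end{equation}

\smallskip\noindent\textit{Step 2. Control of $X$ by $Y$.}
Let $G=|g|/M_r$, so that $\|G\|_{L^\infty_k}\le X$. By \eqref{lower}, the
$L^\infty_k$ and $L^2_1$ norms of $f/M_r$ and $f_\tau/M_r$ are at most $C$.
Hence \eqref{weight}, Lemma~\ref{Lsup} and \eqref{EE} give
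\[
|T|\le\br\xi^\alpha\Phi\,
\big(3\ve EX+C\|G\|_{L^1_2}+C\|G\|_{L^2_1}\big),
\]
where $3\ve E=3\kappa/4$ by \eqref{const}. Split the last two norms at
$|\xi|=\rho\ge1$. Since $k\ge n+4$,
\[
\|G\|_{L^1_2}+\|G\|_{L^2_1}\le CX/\rho+C(\rho)Y .
\]
For a large fixed $\rho$ this yields
$|T|\le\kappa\br\xi^\alpha\Phi\,(\frac78X+CY)$. Inserting this in
\eqref{Duh}, we find $X\le C+\frac78X+CY$. As $X$ is finite,
\begin{equation}\label{XY}
X\le C(1+Y).
\end{equation}

\smallskip\noindent\textit{Step 3. Control of $Y$ by a small multiple of $X$.}
The Fourier multiplier of $D$ has modulus at most $|\zeta|$. Therefore
\eqref{TW} gives
\[
\|\widehat T\|_{L^2(|\zeta|\le R)}\le C(1+R).
\]
Since $|g|\le XM_r$ and $f,f_\tau\le CM_r$, Lemma~\ref{Lfreq} gives
\[
\|\widehat T\|_{L^2(|\zeta|>R)}\le C\omega_r(R)X .
\]
Take the $L^2$ norm in \eqref{Duh}, using $\br\xi^\alpha\ge1$ and
Plancherel's theorem. This gives
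\[
Y\le C+\kappa^{-1}\sup_{t\ge0}\|T(t)\|_{L^2}\le C(1+R)+C\omega_r(R)X ,
\]
with $C$ independent of $R$. Combined with \eqref{XY}, it shows that
$X\le C(1+R)+C\omega_r(R)X$. Choose $R$ with $C\omega_r(R)\le1/2$. Then
$X\le C$, which completes the induction.
\end{proof}

\appendix
\section{Classical facts on the homogeneous Boltzmann problem}

The following is the only result on solutions of \eqref{BE} that is quoted
without proof.

\begin{Theorem}\label{Tcauchy}
Let $n$, $\alpha$ and $h$ be as in Section 2, and let $0\le f_0\in L^1_2$
have unit mass. Then \eqref{BE} has exactly one solution in the sense of
Definition~\ref{Dsol}. If $f_0\log f_0\in L^1$, then
\[
\int_{\R^n}f(t)\log f(t)\,d\xi\le\int_{\R^n}f_0\log f_0\,d\xi
\qquad\text{for all }t\ge0 .
\]
\end{Theorem}

This is the Cauchy theory of Arkeryd \cite{Ark72} and Mischler and Wennberg
\cite{MW}, together with the $H$-theorem. For statements in dimension $n$
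see \cite[Theorem 1.5]{LM} and \cite[Section 1]{MV}. The consequences used
in Section 4 are also well known, and we include their short proof.

\begin{Lemma}\label{Lent}
If $0\le f_0\le C_0M_{r_0}$ has unit mass, then \eqref{ent} holds with
constants $\kappa,H>0$ depending only on $n,\alpha,r_0,C_0$.
\end{Lemma}

\begin{proof}
Let $E_0=C_0\|M_{r_0}\|_{L^1_2}$, so that $\|f(t)\|_{L^1_2}\le E_0$.
Theorem~\ref{Tcauchy} gives $\int f\log f\le\log C_0$. The elementary
inequality $-y\log y\le|\xi|^2y+e^{-|\xi|^2}$, valid for $y\ge0$, then yields
\[
\int_{\R^n}f\log^+f\,d\xi\le H:=\log^+C_0+E_0+\pi^{n/2}.
\]
This implies the second bound in \eqref{ent}.

Take $a=e^{4H}$, and choose $\rho$ so that a ball of radius $\rho$ has
volume $1/(4a)$. Every such ball carries mass at most $1/4+1/4$, so
$L(f)\ge\rho^\alpha/2$. In addition,
$|u|^\alpha\ge|\xi|^\alpha-|\xi_*|^\alpha$ gives
$L(f)\ge|\xi|^\alpha-E_0$. A suitable convex combination of these two
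inequalities gives $L(f)\ge\kappa(1+|\xi|^\alpha)\ge\kappa\br\xi^\alpha$.
\end{proof}

\end{document}
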